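\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\M}{\mathsf M}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Isoperimetric Problem for Space-Filling Zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how small the surface area of a space-filling zonotope of unit
volume in $\R^n$ can be. The answer is of order $n$ for graphical
zonotopes and of order $n^{3/4}$ for cographical zonotopes. Every
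space-filling zonotope has area at least $2n^{0.653}$, whereas general
parallelohedra attain the order $\sqrt n$. For large $n$ the regular
permutohedron does not minimize area even among graphical zonotopes,
although its mean width is asymptotically least among all space-filling
zonotopes.
\end{abstract}

\section{Introduction}

A \emph{parallelohedron} is a convex polytope whose translates tile
$\R^n$. Its roundness is measured by the isoperimetric quotient
\[
 \iota_n(\Z):=\area(\partial\Z)/\vol_n(\Z)^{(n-1)/n}.
\]
Hales and Song \cite{HS}, and independently Cesaroni and Novaga
\cite{CN}, proved Bezdek's conjecture that the Archimedean truncated
octahedron minimizes $\iota_3$. L\'angi had shown that it minimizes mean
width \cite{Langi}. Novaga and Song proved that the $24$-cell minimizes
$\iota_4$ \cite{NS4}, and that the minimum of $\iota_n$ is asymptotic to
$\sqrt{4\pi e\,n}$ \cite{NSinf}. Jo\'os and L\'angi treated zonotopes
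with at most $n+1$ generators \cite{JL}.

In dimension three every parallelohedron is a zonotope, and the proof in
\cite{HS} rests on this fact. Most of that proof works in every
dimension. It bounds the area of a weighted graphical zonotope by an
explicit function of the weights, with equality at the regular
permutohedron $\Z_{\mathrm p,n}$. Only the minimization of this function
is confined to $n=3$. Two questions arise. Is the permutohedron optimal
in its family in every dimension? And how round can a space-filling
zonotope be? The obvious obstructions do not answer the second question:
zonotopes can approximate a ball, and zonotopal tiles can have
$2^{n+1}-2$ facets. We know of no earlier sublinear example, and of no
earlier lower bound of order larger than $\sqrt n$.

Space-filling zonotopes correspond to regular matroids
\cite{Shephard,McMullen}. Seymour showed that these are assembled from
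graphic matroids, cographic matroids, and one sporadic example
\cite{Seymour}. We call a zonotope \emph{graphical} or
\emph{cographical} according to its matroid. These are the linear images
of the Voronoi cells of the cut lattice and of the flow lattice of a
weighted graph. Write $c_n^{\rm gr}$, $c_n^{\rm co}$, $c_n^{\rm zo}$ for
the infimum of $\iota_n$ over graphical, cographical, and all
space-filling zonotopes. All weights and all linear images are allowed.

\begin{theorem}[growth of the least area]\label{thm:main}
Put $\alpha:=1-\frac12\log2=0.6534\ldots$. For every $n\ge1$,
\[
 \frac n3\le c_n^{\rm gr}\le2n,\qquad
 \frac{n^{3/4}}{11}\le c_n^{\rm co}\le10\,n^{3/4},\qquad
 2n^{\alpha}\le c_n^{\rm zo}\le10\,n^{3/4}.
\]
\end{theorem}

Thus the best zonotopal tile is better than the permutohedron by a power
of $n$, and worse than the best parallelohedron by a power of $n$. The
first question also has a negative answer.

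\begin{theorem}[the permutohedron is not optimal]\label{thm:perm}
For all large $n$,
\[
 c_n^{\rm gr}<1.19\,n<1.23\,n<\iota_n(\Z_{\mathrm p,n}).
\]
\end{theorem}

For mean width the permutohedron fares better. Let $w(\Z)$ be the total
length of the generators of $\Z$, which is proportional to its mean
width. At unit volume, $w(\Z_{\mathrm p,n})=n(n+1)^{1/(2n)}/\sqrt2$
\cite[Theorem~2.2]{HS}.

\begin{theorem}[mean width]\label{thm:width}
Every space-filling zonotope $\Z\subset\R^n$ of unit volume satisfies
$w(\Z)\ge n\,2^{1/(2n)}/\sqrt2$.
\end{theorem}

These results do not identify the optimal parallelohedron in any fixed
dimension, and they do not address Kelvin's problem for curved cells.
They also leave a gap for the full zonotopal class. We expect that
$c_n^{\rm zo}$ has order $n^{3/4}$, but we have not proved it.

\subsection*{Outline of the proof}

Section~\ref{sec:formulas} records the facet formulas and bounds the
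square of the area from below by a sum over ridges.
Section~\ref{sec:min} studies a minimizer. Following
\cite[\S2]{NS4}, we use stationarity in the generator lengths to compare
it with its projections. We then vary a length and the affine position
together. This shows that short facet normals are rare, both in the
minimizer and in each projection along a generator.

Section~\ref{sec:co} treats cographical zonotopes, whose facets are
cycles of a graph. The upper bound comes from a random cubic graph. It
was suggested by the known fact that paths in a uniform spanning tree of
an expander have length of order $\sqrt n$ (see \cite{MNS}). For the
lower bound, each vertex of the graph supplies a definite share of the
ridge sum, and each ridge is charged to at most two vertices.

Section~\ref{sec:gr} treats graphical zonotopes by counting two-forests.
Section~\ref{sec:reg} proves Theorem~\ref{thm:width} from Seymour's
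theorem and converts it into the exponent $\alpha$. No computer
calculation is used.

\subsection*{Notation}

Vectors are bold, and graphs and matroids are sans serif. For weights
$\beta=(\beta_e)_{e\in E}$ we write $\beta^J=\prod_{e\in J}\beta_e$,
$\beta(J)=\sum_{e\in J}\beta_e$, and
$\partial_e=\partial/\partial\beta_e$. Graphs may have loops and multiple
edges. Matroid terminology follows \cite{Oxley}. Logarithms are natural.
In dimension one, area counts points, so $\iota_1=2$.

\section{Unimodular systems, facets, and ridges}\label{sec:formulas}

\subsection{Volume and area}

A spanning family $(\mb a_e)_{e\in E}$ in $\R^n$ is \emph{unimodular} if
each basis in it has determinant $\pm1$. The matroids of such families
are the regular matroids. Up to translation, the space-filling zonotopes
are exactly the sums
\[
 \Z=\sum_{e\in E}[0,\beta_e\mb a_e],\qquad\beta_e>0,
\]
with $(\mb a_e)$ unimodular \cite{Shephard,McMullen,DG}.

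For a flat $F$, let $\gamma_F:=\sum_J\beta^J$, summed over the bases $J$
of $F$. Put $d:=\gamma_E$ and $B:=\sum_e\beta_e\mb a_e\mb a_e^T$. The
pairs of opposite facets of $\Z$ are indexed by the cocircuits $b$, that
is, by the complements of hyperplanes of the matroid. Each $b$ has a
normal $\mb n_b$ such that $\mb n_b\cdot\mb a_e$ is $\pm1$ for $e\in b$
and $0$ otherwise. Write $\gamma_b:=\gamma_{E\setminus b}$ and
$y_b:=|\mb n_b|$. The cofactor formulas of \cite[\S2.1]{HS} give
\begin{equation}\label{eq:basic}
 \vol_n(\Z)=d=\det B,\qquad
 s:=\area(\partial\Z)=2\sum_b\gamma_by_b,\qquad
 \adj B=\sum_b\gamma_b\mb n_b\mb n_b^T.
\end{equation}
A volume-preserving linear map makes $B$ scalar. In this
\emph{canonical position}, $\beta(b)=\mb n_b^TB\mb n_b=d^{1/n}y_b^2$, so
\begin{equation}\label{eq:canonical}
 \iota_n(\Z)=2d^{1/(2n)}\sum_b\frac{\gamma_b}{d}\sqrt{\beta(b)}.
\end{equation}

Put $g_{ef}:=\mb a_e^TB^{-1}\mb a_f$ and $q_e:=g_{ee}$. Differentiating
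the determinant gives
\begin{equation}\label{eq:derivatives}
 \partial_ed=dq_e=\sum_{b\ni e}\gamma_b,\qquad
 \partial_e\partial_fd=d(q_eq_f-g_{ef}^2),\qquad
 \sum_e\beta_eq_e=n.
\end{equation}
From now on $F$ denotes a flat of rank $n-2$. Sorting independent sets by
their spans gives, for $e\ne f$ and $e\notin b$,
\begin{equation}\label{eq:flats}
 \partial_e\partial_fd=\sum_{F:\ F\cup\{e,f\}\text{ spans}}\gamma_F,
 \qquad
 \partial_e\gamma_b=\sum_{F:\ F\cap b=\emptyset,\ e\notin F}\gamma_F.
\end{equation}

\subsection{A ridge inequality}

Each $F$ is disjoint from exactly two or three cocircuits. Let $y_F^-$
and $y_F^+$ be the least and the greatest value of $y_b$ among them.

\begin{lemma}\label{lem:ridge}
For $n\ge2$,
\[
 \frac{n-1}{n}\,s^2\ge4d\sum_F\gamma_F\,y_F^-y_F^+ .
\]
\end{lemma}

\begin{proof}
The first step is the classical argument with inner parallel bodies. Move
every facet of $\Z$ inward by $t$, and call the result $\Z_t$. Within
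each facet, a ridge $r$ of exterior angle $\theta_r$ moves inward by
$t\tan(\theta_r/2)$. All other changes occur within distance $O(t)$ of
the faces of codimension three. Since
$\frac{d}{dt}\vol_n(\Z_t)=-\area(\partial\Z_t)$,
\[
 \vol_n(\Z_t)=d-st+kt^2+O(t^3),\qquad
 k:=\sum_r\vol_{n-2}(r)\tan(\theta_r/2).
\]
By the Brunn--Minkowski inequality, $\vol_n(\Z_t)^{1/n}$ is concave.
Hence $2dk\le\frac{n-1}ns^2$.

Consider the ridges parallel to $F$, and let $\mb n_i$ be the normals of
the cocircuits disjoint from $F$. Each ridge has volume
$\gamma_Fy_iy_j\sin\theta_r$, where $\pm\mb n_i,\pm\mb n_j$ are the
normals of its two facets. It therefore contributes
$\gamma_Fy_iy_j(1-\cos\theta_r)$ to $k$. If there are two cocircuits, the
four ridges contribute $4\gamma_Fy_1y_2$.

If there are three, we may choose signs so that
$\mb n_1+\mb n_2+\mb n_3=0$. The six exterior angles are the angles of
the triangle with sides $y_1,y_2,y_3$, each taken twice. Write the sides
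as $p_2+p_3$, $p_1+p_3$, $p_1+p_2$ with $p_1\ge p_2\ge p_3>0$. By the law
of cosines, the six ridges contribute
\[
 4\gamma_F(p_1p_2+p_1p_3+p_2p_3)
 \ge2\gamma_F(p_1+p_2)(p_2+p_3)=2\gamma_Fy_F^-y_F^+ .
\]
Thus $k\ge2\sum_F\gamma_Fy_F^-y_F^+$.
\end{proof}

\section{Minimizers}\label{sec:min}

Fix one of the three classes, and write $c_n$ for its infimum. The
corresponding class of matroids is closed under minors and direct sums.
In particular, the orthogonal projection of a member along a generator is
a member in dimension $n-1$.

\begin{lemma}
The infimum $c_n$ is attained.
\end{lemma}

\begin{proof}
Take a minimizing sequence of unit volume and merge parallel generators.
There are finitely many simple regular matroids of rank $n$, so we may
assume that the matroid is fixed. Convex bodies of unit volume and
bounded area have bounded diameter. We may therefore assume that the
generators $\beta_e\mb a_e$ converge to vectors $\mb z_e$.

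For each basis $J$ we have $|\det(\mb z_e:e\in J)|=\lim\beta^J$. A
nonzero limit of the monomial vectors $(\beta^J)_J$ is supported on a
face of the base polytope. On that face it again has the form
$(\tilde\beta^J)_J$ with $\tilde\beta>0$. Moreover, every face is the
base polytope of a direct sum of minors (see \cite{GGMS} for both facts).
So the vectors $\mb z_e/\tilde\beta_e$ are unimodular, with matroid in
the class. Their zonotope is a minimizer, by continuity of volume and
area.
\end{proof}

Let $n\ge2$, and let $\Z$ be a minimizer with $d=1$, with a simple
matroid and positive weights. Thus $s=c_n$. Put
\[
 h:=n/s,\qquad v_e:=q_e/|\mb a_e|.
\]
By \eqref{eq:derivatives}, $v_e$ is the volume of the projection of $\Z$
along $\mb a_e$.

\begin{proposition}[variations]\label{prop:variation}
For all $e\in E$ and $\mb a\in\R^n$,
\begin{gather}
 \frac{c_{n-1}}{n-1}\le\frac{c_n}{n}\,v_e^{1/(n-1)},\label{eq:projection}\\
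 \sum_b\gamma_b\frac{(\mb n_b\cdot\mb a)^2}{y_b}=\frac{|\mb a|^2}{2h},
 \qquad
 \sum_b\partial_e\gamma_b\,\frac{(\mb n_b\cdot\mb a)^2}{y_b}
 \le\frac{3q_e|\mb a|^2}{h}.\label{eq:isotropy}
\end{gather}
\end{proposition}

\begin{proof}
Stationarity in $\beta_e$ gives
\begin{equation}\label{eq:stationary}
 2\sum_b\partial_e\gamma_b\,y_b=\partial_es=\frac{n-1}{n}\,sq_e.
\end{equation}
The projection along $\mb a_e$ has area $\partial_es/|\mb a_e|$. Its
isoperimetric quotient is therefore $\frac{n-1}{n}s\,v_e^{1/(n-1)}$,
which proves \eqref{eq:projection}.

Stationarity under volume-preserving linear maps says that
$\sum_b\gamma_b\mb n_b\mb n_b^T/y_b$ is scalar. Its trace is $s/2$, and
the identity in \eqref{eq:isotropy} follows.

For the inequality, assume $|\mb a|=1$. Increase $\beta_e$ by $1/q_e$.
This doubles the volume and replaces $\gamma_b$ by
$\gamma_b':=\gamma_b+\partial_e\gamma_b/q_e$. Next stretch by the factor
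$2$ in the direction $\mb a$. Let $T$ be the inverse of this stretch. The
new zonotope has volume $4$ and area $4\sum_b\gamma_b'|T\mb n_b|$. Also
\[
 |T\mb n_b|=\sqrt{y_b^2-\tfrac34(\mb n_b\cdot\mb a)^2}
 \le y_b-\tfrac38(\mb n_b\cdot\mb a)^2/y_b .
\]
Minimality and \eqref{eq:stationary} now give
\[
 2s\,4^{-1/n}\le2\sum_b\gamma_b'|T\mb n_b|
 \le\Bigl(2-\frac1n\Bigr)s
 -\frac{3}{4q_e}\sum_b\partial_e\gamma_b\frac{(\mb n_b\cdot\mb a)^2}{y_b}.
\]
Finally, use $4^{-1/n}\ge1-(\log4)/n$ and $\frac43(2\log4-1)<3$.
\end{proof}

Call a dimension $n\ge2$ \emph{critical} for the class if
$c_n/n\le c_{n-1}/(n-1)$. If $n$ is not critical and
$c_{n-1}\ge\kappa(n-1)^p$ with $p\le1$, then $c_n\ge\kappa n^p$. Since
$c_1=2$, a bound $c_n\ge\kappa n^p$ with $\kappa\le2$ and $p\le1$ needs
to be proved only in critical dimensions.

\begin{lemma}[short normals are rare]\label{lem:rare}
If $n$ is critical, then $|\mb a_e|\le q_e$ for all $e$. Moreover, for
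all $e,f\in E$ and $t>0$,
\[
 \sum_{b\ni e,\ y_b<t}\gamma_b\le\frac{t\,q_e^2}{2h},\qquad
 \sum_{b\ni e,\ y_b<t}\partial_f\gamma_b\le\frac{3t\,q_fq_e^2}{h}.
\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:projection} gives $v_e\ge1$. Now take
$\mb a=\mb a_e$ in \eqref{eq:isotropy}, and note that $1\le t/y_b$ in
each sum.
\end{proof}

\section{Cographical zonotopes}\label{sec:co}

Let $\G$ be a connected graph of cycle rank $n$. The bases of its
cographic matroid are the complements of spanning trees, and the
cocircuits are the cycles of $\G$. With unit weights, $d$ counts the
spanning trees, and $\gamma_b$ counts the connected spanning subgraphs
whose only cycle is $b$.

\subsection{Cubic graphs}

A \emph{random cubic graph} on an even number $N$ of labelled vertices is
obtained by giving each vertex three labelled half-edges and pairing all
half-edges uniformly. The probability that the pairing contains a given
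partial pairing depends only on the size of the latter.

We need one count. There are $\frac{\ell}{2j+\ell}\binom{2j+\ell}{j}$
sequences of $\ell$ plane binary trees, possibly empty, with $j$ nodes in
all. Hence the number of ways to hang $j$ labelled vertices, as trees,
from $\ell$ given half-edges is
\begin{equation}\label{eq:forests}
 j!\,3^j\,\frac{\ell}{2j+\ell}\binom{2j+\ell}{j}.
\end{equation}

\begin{proposition}\label{prop:co-upper}
For $n\ge2$,
$c_n^{\rm co}\le6\sqrt3\,n(4n-5)^{-1/4}\le10\,n^{3/4}$.
\end{proposition}

\begin{proof}
Take a random cubic graph with $N=2n-2$ vertices. When connected, it has
cycle rank $n$. Let $u_\ell$ count its connected spanning subgraphs with
exactly one cycle, of length $\ell$. Such a subgraph has $N$ edges. Its
cycle can be formed in $\frac{N!}{(N-\ell)!}\frac{6^\ell}{2\ell}$ ways,
and the remainder is counted by \eqref{eq:forests} with $j=N-\ell$. So
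$\Ex u_\ell$ is a constant multiple of
\[
 \omega_\ell:=\frac{2^\ell}{2N-\ell}\binom{2N-\ell}{N}
 \qquad(1\le\ell\le N).
\]
With $\omega_{N+1}=0$, these numbers satisfy
$(2N-\ell-1)\,\omega_{\ell+1}=2(N-\ell)\,\omega_\ell$. Thus they are
nonincreasing. Summing the recursion over $\ell$ gives
$\sum_\ell\ell\omega_\ell=(2N-1)\omega_1$. Put $m:=\sqrt{2N-1}$ and split
the next sum at $\ell=m$:
\[
 \sum_\ell\sqrt\ell\,\omega_\ell
 \le m^{3/2}\omega_1+m^{-1/2}\sum_\ell\ell\omega_\ell
 =2m^{-1/2}\sum_\ell\ell\omega_\ell .
\]
All $u_\ell$ vanish for a disconnected graph. Hence some connected cubic
graph satisfies
\[
 \sum_b\gamma_b\sqrt{|b|}\le2m^{-1/2}\sum_b\gamma_b|b|=2m^{-1/2}nd,
\]
where the last step is \eqref{eq:derivatives}. Its number of spanning
trees is $d\le\binom{3n}{n}\le(27/4)^n$. Substitute in
\eqref{eq:canonical}, and use $2N-1=4n-5\ge\frac32n$.
\end{proof}

\subsection{The lower bound}

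\begin{proposition}\label{prop:co-lower}
For every $n$, $c_n^{\rm co}\ge n^{3/4}/11$.
\end{proposition}

\begin{proof}
We may assume that $n$ is critical. Let $\Z$ be a minimizer as in
Section~\ref{sec:min}, represented by a connected graph $\G$.

Suppose first that $\G$ has a loop $f$. Then $b=\{f\}$ is a cocircuit
with $\gamma_b=q_f$. The identity in \eqref{eq:isotropy}, applied to
$\mb n_b$ and to $\mb a_f$, gives $\gamma_by_b\le1/(2h)$ and
$\gamma_b/y_b\le q_f^2/(2h)$. Multiplying yields $h\le1/2$, so $s\ge2n$.
We may thus assume that $\G$ has no loops. Since the matroid is simple,
all degrees are at least three.

For a flat $F$ of rank $n-2$, the subgraph $\Theta_F:=E\setminus F$ is a
union of cycles and has cycle rank two. It is a pair of disjoint cycles,
a figure eight, or a theta graph. Its cycles are the cocircuits disjoint
from $F$.

At each vertex $x$, discard two incident edges with the largest values of
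$q_e$. Call $(x,f)$ a \emph{flag} if $f$ is one of the remaining edges at
$x$. There are $\sum_x(\deg x-2)=2n-2$ flags. Fix one. Let $E'$ be the
set of edges at $x$ other than $f$, and put
\[
 \sigma:=\sum_{e\in E'}q_e\ge2q_f .
\]
Let $\mathsf F(x,f)$ be the set of flats $F$ such that $\Theta_F$
contains $f$ and has degree at least three at $x$. The \emph{mass} of a
set of flats is the sum of the numbers $\gamma_F$ over the set.

\begin{enumerate}[leftmargin=2em]
\item \emph{The mass of $\mathsf F(x,f)$ is at least $q_f\sigma/4$.}
The set $F\cup\{e,f\}$ spans exactly when deleting $e$ and $f$ from
$\Theta_F$ destroys all its cycles. For $F\in\mathsf F(x,f)$ this holds
for exactly two edges $e\in E'$. For any other $F$ it holds for none. By
\eqref{eq:derivatives} and \eqref{eq:flats}, twice the mass equals
$\sum_{e\in E'}(q_eq_f-g_{ef}^2)$.

A cycle through $f$ contains exactly one edge of $E'$. The formula for
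$\adj B$ in \eqref{eq:basic} therefore gives
\[
 \sum_{e\in E'}|g_{ef}|
 \le\sum_{e\in E'}\ \sum_{b\supset\{e,f\}}\gamma_b=q_f .
\]
So twice the mass is at least $q_f\sigma-q_f^2\ge q_f\sigma/2$.

\item \emph{The cycles through $f$ rarely have short normals.}
Put $\varepsilon:=1/48$. Consider those $F\in\mathsf F(x,f)$ for which
$\Theta_F$ contains a cycle $b\ni f$ with $y_b<\varepsilon h/q_f$. Since
$\Theta_F$ has degree at least three at $x$, it contains an edge
$e\in E'$ outside $b$. By \eqref{eq:flats} and Lemma~\ref{lem:rare}, the
mass of these flats is at most
\[
 \sum_{e\in E'}\ \sum_{b\ni f,\ y_b<\varepsilon h/q_f}\partial_e\gamma_b
 \le3\varepsilon q_f\sigma .
\]

\item \emph{The remaining cycle rarely has a short normal.}
For $F\in\mathsf F(x,f)$, exactly one cycle $b_0\subset\Theta_F$ avoids
$f$. It passes through $x$, so it contains an edge of $E'$. The flats
with $y_{b_0}<\varepsilon h/\sigma$ therefore have mass at most
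\[
 \sum_{e\in E'}\ \sum_{b\ni e,\ y_b<\varepsilon h/\sigma}\partial_f\gamma_b
 \le\frac{3\varepsilon q_f}{\sigma}\sum_{e\in E'}q_e^2
 \le3\varepsilon q_f\sigma .
\]
\end{enumerate}

Remove the flats in steps 2 and 3. The mass that remains is at least
$(\frac14-6\varepsilon)q_f\sigma=q_f\sigma/8$. For any $F$ in
$\mathsf F(x,f)$, the product $y_F^-y_F^+$ is at least $y_{b_0}y_b$ for
some cycle $b\ni f$ of $\Theta_F$. For the remaining flats it is thus at
least $\varepsilon^2h^2/(q_f\sigma)$. The scales $q_f$ and $\sigma$
cancel, leaving
\[
 \sum_{F\in\mathsf F(x,f)}\gamma_Fy_F^-y_F^+\ge\frac{\varepsilon^2h^2}{8}.
\]

A theta graph has two vertices of degree three, and a figure eight has
one vertex of degree four. So each $F$ lies in $\mathsf F(x,f)$ for at
most six flags. Summing over the flags and applying
Lemma~\ref{lem:ridge}, we obtain
\[
 \frac{n-1}{n}\,s^2\ge4\cdot\frac{2n-2}{6}\cdot\frac{\varepsilon^2h^2}{8}.
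\]
With $h=n/s$ this reads $s^4\ge n^3/13824$, and $13824<11^4$.
\end{proof}

\section{Graphical zonotopes}\label{sec:gr}

Now the bases are the spanning trees of a connected graph on $n+1$
vertices. The cocircuits are its minimal cuts, and $\gamma_b$ is the
total weight of the spanning two-forests with cut $b$.

\subsection{The lower bound}

The case $A=E$ of the next lemma follows from a formula of Richman,
Shokrieh, and Wu \cite{RSW}. We include a proof.

\begin{lemma}\label{lem:twoforest}
For every set $A$ of edges,
\[
 \frac1d\sum_{b\cap A\ne\emptyset}\gamma_b
 \ge\frac14\sum_{e\in A}\beta_eq_e^2 .
\]
\end{lemma}

\begin{proof}
First let $A=E$. Fix a root $o$. Let $L$ be the inverse of the weighted
Laplacian with the row and column of $o$ deleted, extended by zero at
$o$. For an edge $e=xz$, put $p_e:=L_{xx}-L_{xz}$ and
$p_e':=L_{zz}-L_{xz}$. Then $p_e+p_e'=q_e$ and
$p_e-p_e'=L_{xx}-L_{zz}$.

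The two-forests that separate $x$ from $o$ have total weight $dL_{xx}$.
Those among them that contain $e$ have weight
$\beta_e\partial_e(dL_{xx})=d\beta_e(q_eL_{xx}-p_e^2)$. The same forests
are counted when $x$ and $z$ are exchanged. In each two-forest, the tree
not containing $o$ has one more vertex than it has edges. Therefore
\[
 \frac1d\sum_b\gamma_b=\sum_xL_{xx}
 -\frac12\sum_{e=xz}\beta_e\bigl(q_e(L_{xx}+L_{zz})-p_e^2-p_e'^{\,2}\bigr).
\]
For $x\ne o$ we have $\sum_{e=xz}\beta_e(L_{xx}-L_{xz})=1$, summed over
the edges at $x$. It follows that
$\sum_xL_{xx}=\sum_{e=xz}\beta_e(p_eL_{xx}+p_e'L_{zz})$. Substituting,
\[
 \frac1d\sum_b\gamma_b
 =\frac12\sum_e\beta_e\bigl((p_e-p_e')^2+p_e^2+p_e'^{\,2}\bigr)
 \ge\frac14\sum_e\beta_eq_e^2 .
\]

For general $A$, choose a spanning tree $J$ with probability $\beta^J/d$.
Let $b(e,J)$ be the fundamental cut of $e\in J$. Then
\[
 \frac1d\sum_{b\cap A\ne\emptyset}\gamma_b
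 =\Ex\sum_{e\in J\cap A}\frac1{\beta(b(e,J)\cap A)} .
\]
Given $J\setminus A$, the set $J\cap A$ is a weighted random spanning
tree of a minor with edge set $A$. Its fundamental cuts are the sets
$b(e,J)\cap A$. By the first case, the conditional expectation of the sum
is at least $\frac14\sum_{e\in A}\pi_e^2/\beta_e$, where $\pi_e$ is the
conditional probability that $e\in J$. Since $\Ex\pi_e=\beta_eq_e$,
Jensen's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:gr-lower}
For every $n$, $c_n^{\rm gr}\ge n/3$.
\end{proposition}

\begin{proof}
Assume that $n$ is critical, and take a minimizer with $d=1$. Let $J$ be
a minimum spanning tree for the costs $q_e$, and put
$A_\lambda:=\{e:q_e\le\lambda\}$. The forest $J\cap A_\lambda$ spans
$A_\lambda$, so every cut meeting $A_\lambda$ also meets
$J\cap A_\lambda$. With $t=h/(2\lambda)$, Lemmas~\ref{lem:twoforest}
and~\ref{lem:rare} give
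\[
 \sum_{y_b\ge t}\gamma_b\ge\frac14\sum_{e\in A_\lambda}\beta_eq_e^2
 -\frac1{4\lambda}\sum_{e\in J\cap A_\lambda}q_e^2 .
\]
Integrate over $t>0$, using $|dt|=h\,d\lambda/(2\lambda^2)$. This yields
\[
 \frac s2\ge\frac h8\Bigl(\sum_e\beta_eq_e-\frac{|J|}{2}\Bigr)
 =\frac{hn}{16}.
\]
Hence $s^2\ge n^2/8$.
\end{proof}

\subsection{The permutohedron}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Put $N=n+1$. In $\K_N$ with unit weights, $d=N^{N-2}$. A cut with $k$
vertices on one side has $|b|=k(N-k)$ and
$\gamma_b=k^{k-2}(N-k)^{N-k-2}$. By \eqref{eq:canonical} and Fatou's
lemma,
\[
 \liminf_{n\to\infty}\frac{\iota_n(\Z_{\mathrm p,n})}{n}
 \ge2\sum_{k\ge1}\frac{k^{k-3/2}e^{-k}}{k!}.
\]
This series also gives the area of the integer tile of Feige, Kindler,
and O'Donnell \cite{FKO}; see \cite[\S1]{NR}. Its first three terms sum
to more than $0.506$. By Stirling's inequality, the others sum to at
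least $e^{-1/48}(2\pi)^{-1/2}\sum_{k\ge4}k^{-2}>0.110$. So the lower
limit exceeds $1.23$.

Next let $N$ be even, and take a random cubic graph on $N$ vertices. Let
$C_k$ be the $k$th Catalan number. A tree on $k$ given vertices leaves
$k+2$ half-edges free. By \eqref{eq:forests} with $\ell=1$, it can be
formed in $k!\,3^kC_k/(k+2)$ ways. A given partial pairing with $N-2$
edges is $N+3$ times as likely as one with $N-1$ edges. So the expected
number of spanning two-forests whose smaller tree has $k$ vertices,
divided by $\Ex d$, is at most
\[
 (N+3)\,\frac{N+2}{N-k+2}\cdot\frac{C_{N-k}}{C_N}\cdot\frac{C_k}{k+2}.
\]
For fixed $k$ this is asymptotic to $NC_k4^{-k}/(k+2)$. For all
$k\le N/2$ it is at most a constant times that quantity. The cut of such
a forest has at most $k+2$ edges. By dominated convergence, some
connected cubic graph satisfies
\[
 \frac1d\sum_b\gamma_b\sqrt{|b|}\le(\eta+o(1))N,\qquad
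 \eta:=\sum_{k\ge1}\frac{C_k4^{-k}}{\sqrt{k+2}} .
\]
The first four terms of $\eta$ sum to less than $0.2642$. Since
$C_k4^{-k}\le1/((k+1)\sqrt{\pi k})$, the others sum to at most
$\pi^{-1/2}\sum_{k\ge5}1/(k(k+2))<0.1035$. So $\eta<0.368$.

Also $d\le\binom{3N/2}{N-1}\le2(27/4)^{N/2}$. For odd $n$,
\eqref{eq:canonical} now gives
\[
 c_n^{\rm gr}\le\bigl(2(27/4)^{1/4}\eta+o(1)\bigr)n,\qquad
 2(27/4)^{1/4}\eta<1.187 .
\]
Taking the product with a unit segment shows that
$c_{n+1}^{\rm gr}\le c_n^{\rm gr}+2$, which covers even dimensions.
\end{proof}

By continuity, the missing edges of $\K_N$ may be given small positive
weights. Thus the permutohedron is beaten within the open family studied
in \cite[\S4]{HS}.

\section{Regular matroids and mean width}\label{sec:reg}

We use Seymour's theorem \cite{Seymour} in the following form. It is
obtained by taking a leaf of the decomposition tree of \cite{DK}, after
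absorbing into its neighbor any leaf that is spanned by its gluing set.

\begin{quote}
Every simple regular matroid $\M$ of positive rank is a spanning
restriction of a generalized parallel connection of a regular matroid
$\M_1$ with a simple matroid $\M_2$. The matroid $\M_2$ is graphic,
cographic, or $\mathsf R_{10}$. The common flat $T$ is empty, a point, or
a triangle, and $\rk\M_2>\rk T$.
\end{quote}
Here $\M_1$ may be empty. A generalized parallel connection of two
regular matroids along such a flat is regular \cite{Oxley}. The matroid
$\mathsf R_{10}$ has ten elements, rank five, and no triangle.

For a matroid $\M$ write $\tau_\M(\rho):=\sum_J\rho^J$, summed over its
bases. Let $m_n$ be the maximum of $\tau_\M(\rho)$ over regular matroids
of rank $n$ and probability vectors $\rho$.

\begin{proposition}\label{prop:bases}
For every $n$, $m_n\le2^{n-1}/n^n$.
\end{proposition}

\begin{proof}
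Since $m_1=1$, it suffices to prove
$n^nm_n\le2(n-1)^{n-1}m_{n-1}$. Parallel elements can be merged, so the
maximum is attained by a simple matroid $\M$ with positive weights
$\rho$. Decompose $\M$ as above, and put $k:=\rk\M_2-\rk T\ge1$.

Suppose that $\M_2$ is cographic or $\mathsf R_{10}$. Let $X$ be the set
of elements of $\M$ in $\M_2\setminus T$. A simple cographic matroid of
rank $r\ge2$ has at most $3r-3$ elements, so $|X|\le3k$. This bound also
holds in rank one, and for $\mathsf R_{10}$, where $k\ge4$.

The complement of $X$ has rank at most $n-k$. Every basis therefore has
at least $k$ elements in $X$, and
$\sum_{e\in X}\rho_e\partial_e\tau_\M\ge km_n$. At the maximum,
$\partial_e\tau_\M=nm_n$ for every $e$. Hence some $e\in X$ has
$\rho_e\ge1/(3n)$. Since $\partial_e\tau_\M=\tau_{\M/e}$,
\[
 nm_n\le m_{n-1}\Bigl(1-\frac1{3n}\Bigr)^{n-1},\qquad\text{so}\qquad
 n^nm_n\le e^{2/3}(n-1)^{n-1}m_{n-1}.
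\]
This suffices, because $e^{2/3}<2$.

Suppose instead that $\M_2$ is graphic. Represent it by a connected
graph, and enlarge this to a complete graph by adding edges of weight
zero. Choose a unimodular realization of the enlarged connection. Since
$k\ge1$, some vertex is not incident with $T$. Its star is a cocircuit
$b$ of the whole matroid. Orient the vectors $\mb a_i$, $i\in b$, so that
$\mb n_b\cdot\mb a_i=1$. Up to sign, the differences $\mb a_i-\mb a_j$
then belong to the realization.

Put $\delta:=\rho(b)$ and
$\bar{\mb a}:=\sum_{i\in b}\rho_i\mb a_i/\delta$. The star--mesh identity
reads
\[
 \sum_{i\in b}\rho_i\mb a_i\mb a_i^T
 =\delta\,\bar{\mb a}\bar{\mb a}^T
 +\sum_{i<j}\frac{\rho_i\rho_j}{\delta}
   (\mb a_i-\mb a_j)(\mb a_i-\mb a_j)^T .
\]
We have $\mb n_b\cdot\bar{\mb a}=1$, while the differences and the
vectors outside $b$ lie in $\mb n_b^\perp$. Taking determinants in
\eqref{eq:basic} gives $\tau_\M(\rho)=\delta\,\tau_{\M'}(\rho')$, where
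$\M'$ is the regular matroid of the vectors in $\mb n_b^\perp$. The total
weight of $\rho'$ is
$1-\delta+\sum_{i<j}\rho_i\rho_j/\delta\le1-\delta/2$. Therefore
\[
 m_n\le m_{n-1}\,\delta\Bigl(1-\frac\delta2\Bigr)^{n-1}
 \le m_{n-1}\,\frac2n\Bigl(1-\frac1n\Bigr)^{n-1},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We repeat the determinant argument of \cite[Theorem~2.2]{HS}. Scale so
that $w(\Z)=1$, and write the generators as $\rho_e\mb u_e$ with
$|\mb u_e|=1$. By Cauchy--Schwarz, Cauchy--Binet, and the trace
inequality,
\[
 \vol_n(\Z)^2=\Bigl(\sum_J\rho^J|\det(\mb u_e:e\in J)|\Bigr)^2
 \le\tau_\M(\rho)\det\Bigl(\sum_e\rho_e\mb u_e\mb u_e^T\Bigr)
 \le\frac{2^{n-1}}{n^{2n}} .
\]
Rescaling to unit volume gives the theorem.
\end{proof}

\begin{proposition}\label{prop:zo-lower}
For every $n$, $c_n^{\rm zo}\ge2n^\alpha$.
\end{proposition}

\begin{proof}
Let $n\ge2$, and take a minimizer of unit volume. By
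\eqref{eq:derivatives}, $\sum_e\beta_e|\mb a_e|\,v_e=n$. By
Theorem~\ref{thm:width}, some $e$ therefore has
$v_e\le n/w(\Z)\le2^{(n-1)/(2n)}$. Inequality \eqref{eq:projection} gives
\[
 \frac{c_n^{\rm zo}}{n}\ge2^{-1/(2n)}\,\frac{c_{n-1}^{\rm zo}}{n-1}.
\]
Iterate down to $c_1^{\rm zo}=2$, and use $\sum_{k=2}^n1/k\le\log n$.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In dimension one all three constants equal $2$. For $n\ge2$ the bounds
are collected below.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
class & lower bound & upper bound\\
\midrule
graphical & $n/3$ (Proposition~\ref{prop:gr-lower}) & $2n$ (the cube)\\
cographical & $n^{3/4}/11$ (Proposition~\ref{prop:co-lower}) &
 $10n^{3/4}$ (Proposition~\ref{prop:co-upper})\\
all zonotopal & $2n^\alpha$ (Proposition~\ref{prop:zo-lower}) &
 $10n^{3/4}$ (Proposition~\ref{prop:co-upper})\\
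\bottomrule
\end{tabular}
\end{center}
These are the asserted inequalities.
\end{proof}

\end{document}
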